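# Separating Automatic Relations without Reversible Machines

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barceló, Figueira and Morvan proved that, for each fixed $k\ge 2$, it is undecidable whether an automatic graph can be colored with $k$ regular languages, and whether two automatic relations can be separated by a union of $k$ products of regular languages. Their proof goes through well-founded reversible Turing machines. We give a short proof of both theorems directly from the ordinary halting problem, using one explicitly defined tree. A further construction, which this proof does not need, shows that both problems remain undecidable when $k$ is unbounded, as these authors conjectured.

## 1 Introduction

**Context.** Automatic relations are the relations on words accepted by finite automata whose heads advance together. Among them are the recognizable relations, that is, the finite unions of products of regular languages. One can decide whether an automatic relation is recognizable [2]. Separation asks for less: a recognizable relation that contains one given automatic relation and avoids another.

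Barceló, Figueira and Morvan [1] related separation to coloring automatic graphs with regular languages. They showed that both problems are undecidable when the number of products, or of colors, is fixed. Their argument has three stages.

1. It starts from Lecerf's theorem that halting is undecidable for reversible Turing machines [10].
2. It reprograms such a machine to maintain a word $a^nb^n$ on its tape, keeping it reversible and excluding infinite backward computations from all configurations, reachable or not [1, Lemma 4.2].
3. It duplicates the configurations and links the resulting paths into a tree.

The later dichotomy theorem of Cuvelier and Morvan [5] (see also [11, Chapter VIII]) starts from the same lemma. We know of no published proof that avoids it.

**Main contributions and technical approach.** We reprove the two undecidability theorems of [1], numbered 4.4 and 5.6 there.

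> **Theorem 3.3.** For every $k\ge2$, the $k$-regular colorability problem is RE-complete, even on connected automatic graphs.

> **Theorem 4.2.** For every $k\ge2$, the $k$-Prod-separability problem is undecidable.

We take an arbitrary deterministic machine and do not reprogram it. A vertex is any list of rules followed by any configuration. Its parent is obtained by deleting the last rule and trying to undo that rule on the configuration. The list makes the parent unique, which replaces reversibility. It gets shorter at each step, which replaces well-foundedness. Its length also serves as the counter. The depth of a vertex is then the length of its list, plus one if the list is not the true history of the configuration, and Theorem 3.3 follows from this formula.

Recording a history in order to undo a computation is an old idea [9, 10, 3]. The simplification comes from letting the edge relation do the recording, so that no machine has to. We keep four ideas from [1]: forcing a coloring by means of a tree, the $a^nb^n$ obstruction to regularity, adding a clique to pass from $2$ to $k$ colors, and adding fresh letters to pass from $2$ to $k$ products.

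The same tree also lets us settle the first conjecture of [1, Section 7], which to our knowledge was open.

> **Theorem 5.2.** The regular colorability problem and the Rec-separability problem are RE-complete.

For this we adapt Kopczyński's technique of inserting padding that a finite automaton cannot detect [8]. We combine it with the classical device of checking a computation against a shifted copy of itself, familiar from the undecidability of regular separability for context-free languages [12, 7].

**Remark.** The new proof of the theorems of [1] consists of Sections 3 and 4. It uses only the halting problem and textbook facts on finite automata. Section 5 is an addition and can be skipped.

## 2 Preliminaries

**Automatic and recognizable relations.** For words $u,v$ over a finite alphabet $\mathbb A$, let $u\otimes v$ be the word of pairs of letters obtained by writing $u$ above $v$ and filling the end of the shorter one with a new symbol $\bot$. A relation $R\subseteq\mathbb A^*\times\mathbb A^*$ is *automatic* if $\{u\otimes v\mid(u,v)\in R\}$ is regular. The identity $\mathit{Id}$ and all products of two regular languages are automatic. Automatic relations are effectively closed under Boolean operations and inverse, and their emptiness is decidable (see, e.g., [4]).

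The class $k$-Prod consists of the relations $\bigcup_{i=1}^k A_i\times B_i$ with all $A_i,B_i$ regular, possibly empty. The class Rec of *recognizable* relations is the union of these classes over all $k$.

**Separability.** A relation $S$ *separates* $R$ from $R'$ if $R\subseteq S$ and $S\cap R'=\varnothing$. Each class $\mathcal C\subseteq\text{Rec}$ gives a decision problem.

> **Problem:** $\mathcal C$-separability
> **Input:** Automata for two automatic relations $R$ and $R'$
> **Question:** Does some $S\in\mathcal C$ separate $R$ from $R'$?

**Automatic graphs.** An *automatic graph* $\langle V,E\rangle$ has a regular vertex set $V$ and an automatic edge relation $E\subseteq V\times V$. A *$k$-coloring* splits $V$ into $k$ disjoint sets, its colors, none of which contains both ends of an edge. It is *$k$-regular* if all its colors are regular. The *$k$-regular colorability problem* asks whether a given automatic graph has such a coloring. The *regular colorability problem* asks whether it has one for some $k$.

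**Turing machines.** Let $M$ be a deterministic machine with states $Q$, initial state $q_0$, tape alphabet $\Gamma$, blank $\square\in\Gamma$, and a tape that is infinite to the right. A *configuration* is a word of $\Gamma^*Q\Gamma^*$, with the state written just before the scanned cell. As usual, we view the program as a finite set $\Delta$ of *rules* $\ell\to r$:

- a right move is a rule $qa\to bq'$;
- a left move is the family of rules $dqa\to q'db$, for $d\in\Gamma$.

The two sides of a rule have equal length, and each contains exactly one state. For $t=(\ell\to r)\in\Delta$ and $x,y\in\Gamma^*$ we write
$$x\,\ell\,y\ \vdash_t\ x\,r\,y\,\square .$$
Thus every step appends a blank, so the head never runs out of tape on the right. At most one rule applies to any configuration. We say that $M$ *halts* if its computation from $c_0=q_0\square$ is finite. Deciding this is RE-complete [6].

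## 3 The $k$-Regular Colorability Problem

We associate with $M$ an automatic tree whose unique $2$-coloring is regular exactly when $M$ halts.

### 3.1 A Tree of Histories

Let $C=\Gamma^*Q\Gamma^*\cup\{\varepsilon\}$, where $\varepsilon$ will signal failure. For a rule $t=(\ell\to r)$ and $c\in C$, put
$$\mathrm{undo}_t(c)=\begin{cases}x\,\ell\,y&\text{if } c=x\,r\,y\,\square\text{ with }x,y\in\Gamma^*,\\ \varepsilon&\text{otherwise.}\end{cases}$$
This is well defined, because the state in $r$ must coincide with the only state in $c$. Note that $\mathrm{undo}_t(\varepsilon)=\varepsilon$, and that for configurations $c,c'$ we have $\mathrm{undo}_t(c)=c'$ iff $c'\vdash_t c$.

Treat the rules as new letters and let $V=\Delta^*C$. Every word of $V$ factors uniquely as $hc$ with $h\in\Delta^*$ and $c\in C$. Give every word of $V$ other than $c_0$ a *parent*:
$$\mathrm{parent}(h\,t\,c)=h\cdot\mathrm{undo}_t(c)\quad(t\in\Delta),\qquad\qquad \mathrm{parent}(c)=c_0\quad(c\in C\setminus\{c_0\}).$$
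The graph $T_M$ has vertex set $V$, and joins each vertex to its parent in both directions. Finally, let
$$\mathrm{Run}=\{\,t_1\cdots t_n\,c_n\ \mid\ n\ge0,\ \ c_0\vdash_{t_1}c_1\vdash_{t_2}\cdots\vdash_{t_n}c_n\,\}.$$

**Example 3.1.** Suppose the only rule is $t=(q_0\square\to1q_0)$, so that $\mathrm{Run}=\{t^n1^nq_0\square\mid n\ge 0\}$. Following parents from a true history gives $tt11q_0\square,\ t1q_0\square,\ q_0\square$. A false history of the same length takes one more step: $tt1q_0\square,\ tq_0\square,\ \varepsilon,\ q_0\square$. ∎

**Lemma 3.2.** *The graph $T_M$ is automatic and computable from $M$. It is a tree with root $c_0$, in which the vertex $hc$ has depth $|h|$ if $hc\in\mathrm{Run}$, and depth $|h|+1$ otherwise.*

*Proof.* The pairs (vertex, parent) are of three kinds, where $t=(\ell\to r)$.

- The pairs $(h\,t\,x\,r\,y\,\square,\ h\,x\,\ell\,y)$. After the common prefix $h$, the two words are compared with an offset of one letter. An automaton does this by remembering $t$ and a bounded number of letters.
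- The pairs $(h\,t\,c,\ h)$ with $c$ in the regular language $C\setminus\Gamma^*r\,\Gamma^*\square$.
- The pairs in $(C\setminus\{c_0\})\times\{c_0\}$.

Each kind is effectively automatic, and hence so is $T_M$.

Let $h=t_1\cdots t_n$. Taking the parent $n$ times leads from $hc$ to the word $\mathrm{undo}_{t_1}(\cdots\mathrm{undo}_{t_n}(c)\cdots)\in C$. Since a failure persists, this word is $c_0$ iff $c_0\vdash_{t_1}\cdots\vdash_{t_n}c$, that is, iff $hc\in\mathrm{Run}$. Otherwise, exactly one more step leads to $c_0$. ∎

### 3.2 Undecidability

**Theorem 3.3.** *For every $k\ge2$, the $k$-regular colorability problem is RE-complete, even on connected automatic graphs.*

*Proof.* **Lower bound for $k=2$.** We show that $T_M$ is $2$-regular colorable iff $M$ halts. A tree has only one $2$-coloring up to exchanging the colors, given by the parity of the depth. By Lemma 3.2, the set of vertices of even depth is the symmetric difference
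$$\mathrm{Run}\ \triangle\ \{hc\in V\mid |h|\text{ is odd}\}.$$
The second set is regular, so the coloring is regular iff $\mathrm{Run}$ is.

If $M$ halts, then $\mathrm{Run}$ is finite, hence regular. Suppose that $M$ does not halt. As $|c_n|=n+2$, the morphism that sends rules to $a$ and all other letters to $b$ maps $\mathrm{Run}$ onto $\{a^nb^{n+2}\mid n\ge0\}$. So $\mathrm{Run}$ is not regular.

**Lower bound for $k>2$.** Add to a graph a fresh letter, as a vertex adjacent to all the others. The result is automatic and connected. The new vertex is always alone in its color, so the new graph is $(j+1)$-regular colorable iff the old one is $j$-regular colorable. Do this $k-2$ times to $T_M$.

**Upper bound.** Enumerate the $k$-tuples of regular languages $V_1,\dots,V_k$. For each, test whether they partition the vertices and whether every $V_i\times V_i$ avoids the edge relation. ∎

## 4 Separability with a Bounded Number of Products

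One reduction from two colors handles every $k\ge 2$.

**Lemma 4.1.** *Let $k\ge2$, and let $\langle V,E\rangle$ be an automatic graph with $E$ symmetric. Extend the alphabet by a set $Z$ of $k-2$ fresh letters, and define the automatic relations*
$$R=E\cup\{(z,z)\mid z\in Z\},\qquad R'=\{(v,v)\mid v\in V\}\cup\{(u,v)\mid u\ne v,\ \{u,v\}\cap Z\neq\varnothing\}.$$
*Then some relation in $k$-Prod separates $R$ from $R'$ iff $\langle V,E\rangle$ is $2$-regular colorable.*

*Proof.* **Right to left.** If $V_1,V_2$ is a $2$-regular coloring, take the union of $V_1\times V_2$, of $V_2\times V_1$, and of the $k-2$ products $\{z\}\times\{z\}$.

**Left to right.** Let $\bigcup_{i=1}^kA_i\times B_i$ be a separator. A product that contains $(z,z)$ and avoids $R'$ must equal $\{z\}\times\{z\}$. This accounts for $k-2$ of the products, so the remaining two, say $A_1\times B_1$ and $A_2\times B_2$, cover $E$.

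Consider an edge between $u$ and $v$. No product contains both $(u,v)$ and $(v,u)$, since it would then contain $(u,u)\in R'$. Hence $A_1\times B_1$ contains one of the two pairs, say $(u,v)$. Then $u\in A_1$, while $v\notin A_1$ because $v\in B_1$ and $(v,v)\in R'$. So $V\cap A_1$ and $V\setminus A_1$ form a $2$-regular coloring. ∎

**Theorem 4.2.** *For every $k\ge2$, the $k$-Prod-separability problem is undecidable.*

*Proof.* Apply Lemma 4.1 to $T_M$. By the proof of Theorem 3.3, the resulting relations have a separator in $k$-Prod iff $M$ halts. ∎

## 5 Separability with an Unbounded Number of Products

We now transform a graph so that extra colors are of no help.

**Proposition 5.1.** *From a nonempty connected automatic graph $G=\langle V,E\rangle$ with $E$ symmetric, one can compute an automatic graph $G'$ such that:*

1. *if $G$ is $2$-colorable then so is $G'$, and if $G$ is $2$-regular colorable then so is $G'$;*
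2. *if $G$ is not $2$-regular colorable, then $G'$ is not $k$-regular colorable for any $k$.*

*Proof.* **Construction.** Fix $s\in V$ and fresh letters $\triangleright$ and $\#$. A *block* with *content* $x\in V$ is a word of $\triangleright\,x\,\#^*$. The vertex set of $G'$ is $\#^*(\triangleright V\#^*)^*$, and each vertex splits uniquely into a prefix in $\#^*$ and a sequence of blocks.

Let $u=\#^pX_0\cdots X_n$ and $v=\#^qY_0\cdots Y_n$, where the blocks $X_i$ and $Y_i$ have contents $x_i$ and $y_i$. There is an edge from $u$ to $v$ when:

- **(a)** $n$ is odd, $y_0=x_n=s$, and $(x_i,y_{i+1})\in E$ for all $i<n$;
- **(b)** $p=q+|Y_0|$, and $|X_i|=|Y_{i+1}|$ for all $i<n$.

Condition (b) says that the two words line up as follows:
$$\begin{array}{c|c|c|c|c|c|c|}u&\#^p&X_0&X_1&\cdots&X_{n-1}&X_n\\ \hline v&\#^qY_0&Y_1&Y_2&\cdots&Y_n&\end{array}$$
A synchronous automaton can check this alignment. It can check (a) at the same time, by running an automaton for $E$ on the contents of each pair $X_i,Y_{i+1}$. So $G'$ is automatic.

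**Item 1.** Let $\chi\colon V\to\{0,1\}$ be a $2$-coloring with $\chi(s)=0$. Number the blocks of a vertex $w$ of $G'$ from $0$, and call block $i$ *good* if its content has color $i\bmod2$. Let $g(w)$ be the length of the longest initial sequence of good blocks.

Consider an edge $(u,v)$ as above. By (a), the block $Y_0$ is good, the block $Y_{i+1}$ is good iff $X_i$ is good (for $i<n$), and $X_n$ is not good. Hence $g(v)=g(u)+1$. So the parity of $g$ is a $2$-coloring of $G'$. If $\chi$ is regular, a finite automaton computes this parity.

**Item 2.** Suppose that $G$ is not $2$-regular colorable but that $G'$ has a regular coloring. Take a morphism $\mu$ into a finite monoid that recognizes all its colors. Choose $N\ge1$ such that $\mu(\#^N)$ is idempotent, so that $\mu(\#^{j+N})=\mu(\#^j)$ for all $j\ge N$.

For $x,y\in V$, write $x\approx y$ if $\mu(x)=\mu(y)$ and $|x|\equiv|y|\pmod N$. This equivalence has finitely many classes, all regular. Form the quotient graph, in which two classes (possibly equal) are adjacent when they contain adjacent vertices. A $2$-coloring of the quotient would give a $2$-regular coloring of $G$, so the quotient has a closed walk of odd length. As the quotient is connected, it has such a walk through the class of $s$.

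This walk yields an odd $n$ and edges $(x_0,y_1),\dots,(x_{n-1},y_n)$ of $G$ such that $x_0\approx s\approx y_n$ and $x_i\approx y_i$ for $0<i<n$. Set $y_0=x_n=s$. Now (a) holds, and $x_i\approx y_i$ for all $0\le i\le n$.

Let $L$ be a multiple of $N$ greater than all the numbers $|x_i|+N$ and $|y_i|+N$. Let $X_i$ and $Y_i$ be the blocks of length $L$ with contents $x_i$ and $y_i$. The numbers of letters $\#$ in $X_i$ and in $Y_i$ are at least $N$ and are congruent modulo $N$, so $\mu(X_i)=\mu(Y_i)$. Also $\mu(\#^{2L})=\mu(\#^L)$. Therefore the words
$$u=\#^{2L}X_0\cdots X_n\qquad\text{and}\qquad v=\#^{L}Y_0\cdots Y_n$$
have the same image under $\mu$, and hence the same color. But they satisfy (a) and (b), so $(u,v)$ is an edge, a contradiction. ∎

**Theorem 5.2.** *The regular colorability problem and the Rec-separability problem are RE-complete.*

*Proof.* Both problems are in RE, by enumerating candidate colorings or separators. For hardness, let $\langle V',E'\rangle$ be the graph that Proposition 5.1 builds from $T_M$.

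If $M$ halts, this graph has a $2$-regular coloring $V_1,V_2$. Then $(V_1\times V_2)\cup(V_2\times V_1)$ separates $E'$ from $\mathit{Id}$.

If $M$ does not halt, the graph has no regular coloring. Suppose that some recognizable relation $\bigcup_iA_i\times B_i$ separated $E'$ from $\mathit{Id}$. Each edge $(u,v)$ would lie in some $A_i\times B_i$, with $u\in A_i$ and $v\notin A_i$. Coloring each vertex $w$ by the set $\{i\mid w\in A_i\}$ would then be a regular coloring, a contradiction. ∎

**Corollary 5.3.** *Some $2$-colorable automatic graph has no regular coloring.*

*Proof.* Apply both items of Proposition 5.1 to $T_M$, for the non-halting machine of Example 3.1. ∎

## 6 Discussion

The proof of Theorem 5.2 produces instances that either have a separator with two products or have no recognizable separator at all. Hence $\mathcal C$-separability is undecidable for every class with $2\text{-Prod}\subseteq\mathcal C\subseteq\text{Rec}$, even when the second relation is $\mathit{Id}$.

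Corollary 5.3 confirms one half of the second conjecture of [1, Section 7]: on automatic graphs, finite colorability is strictly weaker than regular colorability. We have not addressed the questions raised there about graphs with bounded cliques.
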